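\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\def\CD{C_{\mathcal D}}\def\CR{C_{\mathcal R}}\def\BB{\mathcal B}
\def\LL{\mathcal L}\def\PP{\mathcal P}\def\RR{\mathcal R}\def\ZZ{\mathcal Z}
\def\bL{\boldsymbol\Lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks
\begin{document}
\title[The Zaremba heat content]{The complete heat content expansion for Zaremba boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An explicit recursion is given for every coefficient in the heat content expansion of an operator of Laplace type with Zaremba boundary conditions. Up to a Gamma factor, the universal constants attached to the junction are polynomials in $1/\pi$ with rational coefficients. The coefficients of $t^{3/2}$ and $t^2$ are evaluated in full. This supplies the three constants left open by van den Berg, Gilkey, Kirsten, and Kozlov, and corrects two others.
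\end{abstract}
\maketitle

\section{Introduction}
Let $D=-(g^{ij}\nabla_i\nabla_j+E)$ be an operator of Laplace type on a vector bundle $V$ over a compact Riemannian manifold $(M,g)$ of dimension $m\ge2$ with boundary. All data are smooth, repeated indices are summed, and $D$ need not be self-adjoint. Suppose that a closed hypersurface $\Sigma\subset\partial M$ divides $\partial M$ into compact pieces $\CD$ and $\CR$, each with boundary $\Sigma$. Let $S$ be an endomorphism of $V|_{\CR}$, extended smoothly to $\partial M$. Put $B\phi=\phi_{;m}+S\phi$, where $;m$ is the inward normal covariant derivative. The Zaremba condition $\BB$ requires $\phi=0$ on $\CD$ and $B\phi=0$ on $\CR$. Its realization $D_\BB$ is defined by the form
$$\mathfrak a(u,w)=\int_M\{\ip{\nabla u}{\nabla w}-\ip{Eu}{w}\}-\int_{\partial M}\ip{Su}{w}$$
on the space $H^1_{\mathcal D}$ of $H^1$ sections vanishing on $\CD$. Here $w$ is a section of $V^*$, which carries the dual connection and the dual operators $\tilde D$ and $\tilde B$. Integrals are taken with respect to the Riemannian measures. For $\phi\in C^\infty(M;V)$ and $\phi^*\in C^\infty(M;V^*)$, the heat content is
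$$\beta(t)=\int_M\ip{e^{-tD_\BB}\phi}{\phi^*}.$$

When $\Sigma$ is empty, the first terms of the small time expansion of $\beta$ were found in \cite{BDG,BG}. Savo \cite{Sa} gave a recursion for the whole series of the Dirichlet Laplacian. For polygons, see \cite{BS,FG}. The Zaremba problem was treated by van den Berg, Gilkey, Kirsten, and Kozlov \cite{BGKK}. They proved that $\beta(t)\sim\sum\beta_nt^{n/2}$ and computed $\beta_0$, $\beta_1$, and $\beta_2$. They expressed $\beta_3$ in terms of six constants $c_1,\dots,c_6$, leaving $c_1$, $c_2$, and $c_4$ undetermined. We know of no later determination of these. Our first result gives all the $\beta_n$.

\begin{theorem}\label{T1}
There is a complete expansion $\beta(t)\sim\sum_{n\ge0}\beta_nt^{n/2}$ as $t\downarrow0$. Let $\Psi=\sum_{j\ge0}(-h^2D)^j\phi$, and let $f$, $G$, and $\ZZ=\sum_jh^j\ZZ_j$ be the formal series constructed in Equations \eqref{fG} and \eqref{Z}.
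\begin{enumerate}
\item As formal power series in $h$,
$$\sum_n\Gamma(1+\tfrac n2)\beta_nh^n=\int_M\ip\Psi{\phi^*}-h\int_{\CD}\ip\Psi G+h\int_{\CR}\ip{f-\Psi}G-h^2\int_\Sigma\ZZ .$$
\item Each $\ZZ_j$ is obtained by finitely many algebraic operations and differentiations. In Fermi coordinates it is a universal polynomial in the jets on $\Sigma$ of $g$, $g^{-1}$, the connection $1$-form, $E$, $S$, $\phi$, and $\phi^*$. Its coefficients are polynomials in $1/\pi$ over $\mathbb Q$ of degree at most $j$.
\end{enumerate}
\end{theorem}

To evaluate the first terms we need more notation. Let $y$ be the distance to $\partial M$. Let $x$ be the signed distance to $\Sigma$ in $\partial M$, positive on $\CR$. With $z\in\Sigma$, the Fermi coordinates are $(z,x,y)$. As in \cite{BGKK}, we use an orthonormal frame with $e_m=\partial_y$ and $e_{m-1}=-\partial_x$ on $\Sigma$. Indices $a,b$ are tangent to $\partial M$, and indices $u,v$ are tangent to $\Sigma$. A colon denotes covariant differentiation in $\partial M$. The second fundamental forms are $L_{ab}=-\frac12\partial_yg_{ab}$ and $\tilde L_{uv}=\frac12\partial_xg_{uv}$. The curvature tensor has $R_{1221}=1$ on the unit sphere, and $\Omega_{ma}=[\nabla_m,\nabla_a]$ is the curvature of $V$.

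Define $J$ and $\tilde J$ by $d\mathrm{vol}_M=J\,dy\,d\mathrm{vol}_{\partial M}$ and $d\mathrm{vol}_{\partial M}=\tilde J\,dx\,d\mathrm{vol}_\Sigma$. Then $H=-\partial_y\log J$ extends $L_{aa}$, and $\partial_x\log\tilde J$ extends $\tilde L_{uu}$. Set
\begin{gather*}
N=\nabla_m-\tfrac12H,\qquad Q=E+\tfrac12H_{;m}-\tfrac14H^2,\\
\kappa=L(\partial_x,\partial_x),\qquad \sigma=S+\tfrac12H,\qquad\gamma=\sigma+\tfrac12\kappa,\\
\Phi=(J\tilde J)^{1/2}\phi,\qquad\Phi^*=(J\tilde J)^{1/2}\phi^*.
\end{gather*}
Subscripts $x,y$ on $\Phi,\Phi^*,\kappa,\sigma$ denote covariant derivatives along the coordinate lines, with $\Phi_{xy}=\nabla_x\nabla_y\Phi$. Thus on $\Sigma$ we have $\Phi=\phi$, $\Phi_y=N\phi$, and $\Phi_x=\nabla_x\phi+\frac12\tilde L_{uu}\phi$.

\begin{theorem}\label{T2}
\begin{enumerate}
\item We have $\beta_0=\int_M\ip\phi{\phi^*}$, $\beta_1=-\frac2{\sqrt\pi}\int_{\CD}\ip\phi{\phi^*}$, and
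$$\beta_2=-\int_M\ip{D\phi}{\phi^*}+\int_{\CR}\ip{B\phi}{\phi^*}-\int_{\CD}\ip\phi{N\phi^*}-\frac12\int_\Sigma\ip\phi{\phi^*}.$$
\item The coefficient of $t^{3/2}$ is
\begin{align*}
\beta_3={}&\tfrac4{3\sqrt\pi}\int_{\CR}\ip{B\phi}{\tilde B\phi^*}
-\tfrac2{\sqrt\pi}\int_{\CD}\big\{\tfrac23\ip{\phi_{;mm}}{\phi^*}+\tfrac23\ip\phi{\phi^*_{;mm}}-\ip{\phi_{:a}}{\phi^*_{:a}}\\
&\quad-\tfrac23H\ip\phi{\phi^*}_{;m}+\ip{(E+\tfrac1{12}H^2-\tfrac16L_{ab}L_{ab}+\tfrac16R_{amam})\phi}{\phi^*}\big\}\\
&+\int_\Sigma\big\{\ip{(c_1\kappa+c_2L_{uu}+c_3\tilde L_{uu}+c_4S)\phi}{\phi^*}\\
&\quad+c_5\ip\phi{\phi^*}_{;m-1}+c_6\ip\phi{\phi^*}_{;m}\big\},
\end{align*}
where
\begin{align*}
c_1&=\frac{\pi-4}{3\pi^{3/2}},&c_2&=\frac{\pi-2}{3\pi^{3/2}},&c_3&=-\frac1{6\sqrt\pi},\\
c_4&=-\frac{2(\pi+2)}{3\pi^{3/2}},&c_5&=\frac7{6\sqrt\pi},&c_6&=-\frac2{3\sqrt\pi}.
\end{align*}
\item The coefficient of $t^2$ is given by
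\begin{align*}
2\beta_4={}&\int_M\ip{D\phi}{\tilde D\phi^*}+\int_{\CR}\big\{\ip{\sigma B\phi}{\tilde B\phi^*}-\ip{B\phi}{\tilde D\phi^*}-\ip{D\phi}{\tilde B\phi^*}\big\}\\
&+\int_{\CD}\big\{\ip{ND\phi}{\phi^*}+\ip\phi{N\tilde D\phi^*}-\tfrac12L_{ab}\ip{\phi_{:a}}{\phi^*_{:b}}\\
&\quad+\ip{(\tfrac14Q_{;m}+\tfrac18H_{:aa})\phi}{\phi^*}+\tfrac14\ip{\Omega_{ma}\phi_{:a}}{\phi^*}-\tfrac14\ip{\Omega_{ma}\phi}{\phi^*_{:a}}\big\}\\
&+\int_\Sigma\big\{\tfrac12\ip{D\phi}{\phi^*}+\tfrac12\ip\phi{\tilde D\phi^*}-\tfrac12\ip{\Phi_y}{\Phi^*_y}+\tfrac18\ip{\Phi_x}{\Phi^*_x}\\
&\quad+\tfrac18\ip{\Phi_x}{\Phi^*_y}+\tfrac18\ip{\Phi_y}{\Phi^*_x}-\tfrac1{16}\ip{\Phi_{xx}}{\Phi^*}-\tfrac1{16}\ip\Phi{\Phi^*_{xx}}\\
&\quad-\tfrac38\ip{\Phi_{xy}}{\Phi^*}-\tfrac38\ip\Phi{\Phi^*_{xy}}+\ip{K_1\Phi_x}{\Phi^*}+\ip{K_1\Phi}{\Phi^*_x}\\
&\quad+\ip{K_2\Phi_y}{\Phi^*}+\ip{K_2\Phi}{\Phi^*_y}+\ip{K_3\phi}{\phi^*}+\tfrac14L_{xu}\ip\phi{\phi^*}_{:u}\big\},
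\end{align*}
where $K_1=\frac14\kappa-\frac18\sigma-\frac1{2\pi}\gamma$, $K_2=-\frac12\sigma-\frac1\pi\gamma$, and
\begin{align*}
K_3={}&-\tfrac34\sigma^2-\tfrac18\kappa\sigma-\tfrac1\pi\gamma\sigma-\tfrac9{64}\kappa^2-\tfrac14\kappa\tilde L_{uu}\\
&-\tfrac3{16}L_{xu}L_{xu}-\tfrac1{16}R_{xmmx}-(\tfrac38+\tfrac1\pi)\sigma_x-\tfrac1{6\pi}\kappa_x .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
The existence of the expansion, Assertion (1) of Theorem \ref{T2}, the form of $\beta_3$, and the value of $c_6$ are due to \cite{BGKK}; we recover them independently. Our constants satisfy the relations $c_3+c_5=1/\sqrt\pi$ and $c_2-\frac12c_4=2/(3\sqrt\pi)$ proved there. However, Theorem 1.2 of \cite{BGKK} (arXiv version) states that $c_3=c_5=1/(2\sqrt\pi)$. These two values are incorrect, and we identify the missing term in Section \ref{S4}.
\end{remark}

The integrands over $M$, $\CD$, and $\CR$ are the familiar ones \cite{BDG,BG}; what is new is the contribution of $\Sigma$. Several of our tools are classical. We use the Riccati equation for the Dirichlet-to-Neumann operator \cite{LU}. We reduce the mixed problem to a truncation of that operator and treat it by Wiener--Hopf factorization \cite{Es,Gr,No}. The remainder is controlled by exponential weights as in \cite{Ag}. The key point is that the factorization can be carried out to all orders inside one ring of elementary functions.

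The paper is arranged as follows. Section \ref{S2} constructs the recursion and proves Theorem \ref{T1} (2). Section \ref{S3} runs it to second order and deduces Theorem \ref{T2} from Theorem \ref{T1}. Section \ref{S4} contains examples. The analysis comes last: we solve a model problem in Section \ref{S5} and prove Theorem \ref{T1} (1) in Section \ref{S6}.

\section{A recursion for the invariants $\beta_n$}\label{S2}

\subsection{The boundary series}
Near $\partial M$, identify fibres by parallel transport along normal geodesics, and multiply all sections by $J^{1/2}$. The measure becomes $dy\,d\mathrm{vol}_{\partial M}$, the operator $N$ becomes $\partial_y$, and
$$D=-\partial_y^2+\LL(y),\qquad\tilde D=-\partial_y^2+\LL(y)^t,\qquad B=\partial_y+\sigma .$$
The tangential operator $\LL(y)$ has the form
$$\int_{\partial M}\big\{Jg^{ab}\ip{\nabla_a(J^{-1/2}u)}{\nabla_b(J^{-1/2}w)}-\ip{Qu}w\big\}.$$
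Consequently, at $y=0$,
\begin{equation}\label{L}
\begin{split}
\LL u&=-u_{:aa}-Qu,\\
(\partial_y\LL)u&=-2(L_{ab}u_{:b})_{:a}-(\Omega_{ma}u)_{:a}-\Omega_{ma}u_{:a}-(Q_{;m}+\tfrac12H_{:aa})u .
\end{split}
\end{equation}
Define $\Lambda(y)=1+\sum_{j\ge2}h^j\Lambda_j(y)$ by
$$2\Lambda_2=\LL,\qquad2\Lambda_j=\partial_y\Lambda_{j-1}-\sum_{i=2}^{j-2}\Lambda_i\Lambda_{j-i}\quad(j\ge3).$$
Then $\Lambda^2-h\partial_y\Lambda=1+h^2\LL$, which is to say
\begin{equation}\label{fac}
(h\partial_y-\Lambda)(h\partial_y+\Lambda)=-(1+h^2D).
\end{equation}
The same holds with $\Lambda^t$ and $\tilde D$. Put $P=\Lambda(0)-h\sigma$ and $\Psi^*=\sum(-h^2\tilde D)^j\phi^*$. On $\partial M$ we define
\begin{equation}\label{fG}
f=\Psi+hP^{-1}B\Psi,\qquad G=(h\partial_y+\Lambda^t)\Psi^*=P^t\Psi^*+h\tilde B\Psi^* .
\end{equation}

\subsection{A ring of symbols}
On the slit plane $\mathbb C\setminus((-\infty,-1]\cup[1,\infty))$, take principal branches and set
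$$p_\pm=(1\pm s)^{1/2},\qquad\omega=p_+p_-,\qquad\vartheta=\pi^{-1}\arccos s .$$
Let $\RR^k$ be the rational span of the functions
$$\pi^{-e}s^i\omega^{-l}\vartheta^j,\qquad e,i,l,j\ge0,\quad i-l\le k .$$
An element has \emph{degree} at most $d$ if it can be written using only terms with $e+j\le d$. We have $\omega\in\RR^1$, $(1\pm s)^{-1}\in\RR^{-1}$, and $\RR^k\RR^{k'}\subset\RR^{k+k'}$. Since $\omega'=-s/\omega$ and $\vartheta'=-1/(\pi\omega)$, differentiation maps $\RR^k$ to $\RR^{k-1}$ without raising the degree. Elements of $\RR^k$ are $O(|s|^{k+\varepsilon})$ at infinity for every $\varepsilon>0$.

Let $\RR_+$ consist of the elements of $\RR^{-1}$ that extend holomorphically to $\mathbb C\setminus(-\infty,-1]$. Define $\RR_-$ likewise with $\mathbb C\setminus[1,\infty)$. Both are closed under products and differentiation.

\begin{lemma}\label{split}
We have $\RR^{-1}=\RR_+\oplus\RR_-$. The splitting $r=r_++r_-$ raises the degree by at most one.
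\end{lemma}
\begin{proof}
The sum is direct by Liouville's theorem. It suffices to split $r=s^i\omega^{-l}\vartheta^j$. As $k$ runs over the nonnegative integers congruent to $l$ modulo $2$, the polynomials $\vartheta^k$ and $\vartheta^k-(\vartheta-1)^k$ realize every degree. Solving a triangular system therefore gives
$$\vartheta^j=\tau_+(\vartheta)+\tau_-(1-\vartheta),$$
where the $\tau_\pm$ are rational polynomials of degree at most $j+1$ with the parity of $l$.

Since $s=\cos\pi\vartheta$ and $\omega=\sin\pi\vartheta$, the function $R_+=s^i\omega^{-l}\tau_+(\vartheta)$ is even in $\vartheta$. Hence it is meromorphic on $\mathbb C\setminus(-\infty,-1]$, and its only possible pole is at $s=1$. Let $\Pi_+$ be its principal part there. Both $(\pi\vartheta)^2$ and $\pi\vartheta/\omega$ are power series in $1-s$ with rational coefficients. So $\Pi_+$ lies in $\RR^{-1}$ and has degree at most $j+1$. The same argument applies to $R_-=s^i\omega^{-l}\tau_-(1-\vartheta)$ and its principal part $\Pi_-$ at $s=-1$. Take $r_\pm=R_\pm-\Pi_\pm+\Pi_\mp$.
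\end{proof}
For example, $(1/\omega)_+=\vartheta/\omega$. This is the classical splitting of \cite{No}.

\subsection{The junction series}
Near $\Sigma$, also identify fibres along the $x$-lines in $\partial M$, and multiply all sections by $\tilde J^{1/2}$. The measure becomes $dx\,dy\,d\mathrm{vol}_\Sigma$ and $\phi$ becomes $\Phi$. Substitute $x=hX$, $y=hY$, and $h\partial_x=s$. Taylor expansion gives
$$h^2\LL=-s^2+\sum_{j\ge1}h^j\LL_j .$$
Each $\LL_j$ is a polynomial in $X,Y,s$, of degree at most two in $s$, whose coefficients are differential operators on $\Sigma$. Since $g^{xx}=1$ for $y=0$, every term containing $s^2$ also contains $Y$.

We work with finite sums of operators $Y^iX^lr(s)\mathsf d$, where $\mathsf d$ is a differential operator on $\Sigma$. They act on functions of $(z,s,Y)$ with $X=-\partial_s$, so that $rX=Xr+r'$. Such a term has \emph{order} at most $k$ if $r\in\RR^{k+i}$. Orders add under composition, and $\LL_j$ has order at most $1$.

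Define $\bL=\omega+\sum_{j\ge1}h^j\bL_j$ by $\bL^2-\partial_Y\bL=1+h^2\LL$, that is, by
\begin{equation}\label{ric}
\omega\bL_j+\bL_j\omega-\partial_Y\bL_j=\LL_j-\sum_{0<i<j}\bL_i\bL_{j-i}.
\end{equation}
The map on the left multiplies each coefficient $r$ by $2\omega$ and adds terms of lower total degree in $(X,Y)$. It raises orders by at most one. Hence it is inverted by a finite Neumann series, which lowers orders by one. By induction, $\bL_j$ exists and has order at most $0$. It involves neither $\vartheta$ nor $\pi$. Put
$$\PP=\bL|_{Y=0}-h\sigma(z,hX),$$
with $\sigma$ replaced by its Taylor series. Since
\begin{equation}\label{conj}
p_-^{-1}X^lr\,p_+^{-1}=\Big(X+\frac1{2(1-s)}\Big)^l\frac r\omega,
\end{equation}
we have $p_-^{-1}\PP p_+^{-1}=1+\sum_{j\ge1}h^jT_j$, where $T_j$ has order at most $-1$. Apply Lemma \ref{split} to the coefficient of each $X^l$ to define
\begin{equation}\label{A}
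A_j^\pm=\Big(T_j-\sum_{0<i<j}A_i^-A_{j-i}^+\Big)_\pm .
\end{equation}
Then $\PP=\PP_-\PP_+$, where
$$\PP_-=p_-\Big(1+\sum h^jA_j^-\Big),\qquad\PP_+=\Big(1+\sum h^jA_j^+\Big)p_+ .$$

Let $[\,\cdot\,]_0$ denote the principal part at $s=0$. With derivatives in $x$ evaluated on $\Sigma$, we define
\begin{equation}\label{Z}
\begin{gathered}
\hat f=-\sum_{l\ge0}h^ls^{-l-1}\partial_x^lf,\qquad\hat v=\PP_+^{-1}[\PP_+\hat f]_0,\\
\ZZ=\sum_{l\ge0}\frac{h^l}{l!}\big\langle(-\partial_s)^l(\hat v-\hat f)|_{s=0},\,\partial_x^lG\big\rangle .
\end{gathered}
\end{equation}
Here $\hat f$ is the two-sided Laplace transform in $X$ of the Taylor series of $f$, restricted to $X<0$. For each power of $h$,
\begin{equation}\label{WH}
\begin{aligned}
\hat v-\hat f&=-\PP_+^{-1}\big(\PP_+\hat f-[\PP_+\hat f]_0\big)&&\text{is holomorphic off }(-\infty,-1],\\
\PP\hat v&=\PP_-[\PP_+\hat f]_0&&\text{is holomorphic off }[0,\infty).
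\end{aligned}
\end{equation}
In particular, $\ZZ$ is well defined.

The Taylor coefficients of $\LL$, $\sigma$, $f$, and $G$ on $\Sigma$ are rational polynomials in the jets listed in Theorem \ref{T1}. By Equation \eqref{A} and induction, $A_j^\pm$ has degree at most $j$. At $s=0$, the Taylor coefficients of $p_+^{\pm1}$ and $\omega^{-1}$ are rational, and those of $\vartheta$ lie in $\mathbb Q+\mathbb Q/\pi$. This proves Theorem \ref{T1} (2).

\section{The coefficients $\beta_3$ and $\beta_4$}\label{S3}

\subsection{The symbol to second order}
Write $X\circ r=\frac12(Xr+rX)=Xr+\frac12r'$. We have $sXs=X\circ s^2$ and $\omega(X\circ r)+(X\circ r)\omega=2X\circ(\omega r)$. The Riccati equation for the shape operator gives, on $\Sigma$,
$$g^{xx}=1+2\kappa y+\mu y^2+O(y^3),\qquad\mu=3\kappa^2+3L_{xu}L_{xu}+R_{xmmx}.$$
Define the operator $\mathcal K$ on $\Sigma$ by $\LL=-\partial_x^2+\mathcal K$ at $x=y=0$. Equation \eqref{L} yields
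$$\LL_1=-2\kappa Ys^2,\qquad\LL_2=\mathcal K+Y\mathcal Ms-2\kappa_xY(X\circ s^2)-\mu Y^2s^2,$$
where $\mathcal M$ is the first order operator on $\Sigma$ with
\begin{equation}\label{M}
\int_\Sigma\ip{\mathcal M\phi}{\phi^*}=-2\int_\Sigma\big\{L_{xu}(\ip{\phi_{:u}}{\phi^*}-\ip\phi{\phi^*_{:u}})+\ip{\Omega_{mx}\phi}{\phi^*}\big\}.
\end{equation}
Equation \eqref{ric} gives $\bL_1=-\kappa s^2(Y/\omega+1/(2\omega^2))$. To find $\bL_2|_{Y=0}$, replace $Y^k$ by $k!/(2\omega)^{k+1}$ in $\LL_2-\bL_1^2$. Thus
$$\PP=\omega+hq_1+h^2(q_2+X\circ q_3)+O(h^3),$$
where
\begin{gather*}
q_1=-\frac{\kappa s^2}{2\omega^2}-\sigma,\qquad q_3=-\frac{\kappa_xs^2}{2\omega^2}-\sigma_x,\\
q_2=\frac{\mathcal K}{2\omega}+\frac{\mathcal Ms}{4\omega^2}-\frac{\mu s^2}{4\omega^3}-\frac{5\kappa^2s^4}{8\omega^5}.
\end{gather*}
By Equation \eqref{conj}, $T_1=q_1/\omega$ and $T_2=q_2/\omega+q_3/(2\omega^3)+X\circ(q_3/\omega)$. Modulo $h^3$, only $\kappa$ and $\sigma$ are ever multiplied together, and they commute. Hence
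\begin{gather*}
\PP_+=e^{\ell(s)}+h^2(X\circ r)p_++O(h^3),\qquad r=(q_3/\omega)_+,\\
\ell=\tfrac12\log(1+s)+h\Big(\frac{q_1}\omega\Big)_++h^2\Big(\frac{q_2}\omega-\frac{q_1^2}{2\omega^2}+\frac{q_3}{2\omega^3}\Big)_+ .
\end{gather*}
The term $X\circ r$ affects $\ZZ_2$ only through the constant Laurent coefficient of $(X\circ r)s^{-1}=rs^{-2}-\frac12r's^{-1}$. That coefficient is zero, so the term may be dropped.

For $r\in\RR^{-1}$ put $I(r)=r_+'(0)$. If $r$ is odd, then $r_-(s)=-r_+(-s)$, so $I(r)=\frac12r'(0)$. If $r$ is even, then similarly $r_+''(0)=\frac12r''(0)$, and Cauchy's formula applied to $r'$ gives
\begin{equation}\label{I}
I(r)=-\frac1{2\pi}\int_{\mathbb R}\frac{r'(i\xi)}{i\xi}\,d\xi .
\end{equation}
For $l=1,\dots,6$, the values of $I(\omega^{-l})$ are therefore
$$-\frac1\pi,\quad-\frac12,\quad-\frac2\pi,\quad-\frac34,\quad-\frac8{3\pi},\quad-\frac{15}{16}.$$
Write $\ell=\sum\ell_is^i$. Using $s^2=1-\omega^2$, we obtain
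\begin{gather*}
\ell_1=\tfrac12+\tfrac1\pi h\gamma+h^2\eta,\qquad\ell_2=-\tfrac14-\tfrac14h(\kappa+\sigma)+O(h^2),\qquad\ell_3=\tfrac16+O(h),\\
\eta=-\tfrac14\mathcal K+\tfrac18\mathcal M+\tfrac1{16}\mu-\tfrac3{64}\kappa^2+\tfrac18\kappa\sigma+\tfrac14\sigma^2+\tfrac1\pi(\sigma_x+\tfrac16\kappa_x).
\end{gather*}

\subsection{The junction terms}
Let $\alpha$ and $\alpha^*$ stand for $h\partial_x$ acting on $f$ and on $G$, respectively. Then $\hat f=(\alpha-s)^{-1}f$, expanded in powers of $\alpha$. If $\PP_+=e^{\ell(s)}$, then $\hat v=e^{\ell(\alpha)-\ell(s)}(\alpha-s)^{-1}f$. The pairing in Equation \eqref{Z} sets $s=-\alpha^*$. So $\ZZ$ is the result of applying
\begin{equation}\label{N}
\mathcal N=\frac{e^{\ell(\alpha)-\ell(-\alpha^*)}-1}{\alpha+\alpha^*}
\end{equation}
to the pair $(f,G)$, with the coefficients of $\ell$ acting on the first entry. Modulo $h^3$,
\begin{align*}
\mathcal N={}&\tfrac12+\tfrac1\pi h\gamma-\tfrac18\alpha+\tfrac38\alpha^*+h^2\eta+\tfrac1{2\pi}h\gamma(\alpha+\alpha^*)\\
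&-\tfrac14h(\kappa+\sigma)(\alpha-\alpha^*)+\tfrac1{16}\alpha^2-\tfrac18\alpha\alpha^*+\tfrac5{16}\alpha^{*2},\\
f={}&\Phi+h(\Phi_y+\sigma\Phi)+h^2(\sigma\Phi_y+\sigma^2\Phi-D\Phi),\\
G={}&\Phi^*+h\Phi^*_y+h^2(\tfrac12\LL^t\Phi^*-\tilde D\Phi^*).
\end{align*}
Thus $\ZZ_0=\frac12\ip\phi{\phi^*}$ and
$$\ZZ_1=\tfrac12\ip{\Phi_y}{\Phi^*}+\tfrac12\ip\Phi{\Phi^*_y}-\tfrac18\ip{\Phi_x}{\Phi^*}+\tfrac38\ip\Phi{\Phi^*_x}-\ip{K_2\phi}{\phi^*}.$$
Up to a divergence on $\Sigma$,
\begin{align*}
\ZZ_2={}&-\tfrac12\ip{D\phi}{\phi^*}-\tfrac12\ip\phi{\tilde D\phi^*}+\tfrac12\ip{\Phi_y}{\Phi^*_y}-\tfrac18\ip{\Phi_x}{\Phi^*_x}\\
&-\tfrac18\ip{\Phi_x}{\Phi^*_y}+\tfrac38\ip{\Phi_y}{\Phi^*_x}+\tfrac1{16}\ip{\Phi_{xx}}{\Phi^*}+\tfrac1{16}\ip\Phi{\Phi^*_{xx}}\\
&-\tfrac18\ip{\Phi_{xy}}{\Phi^*}+\tfrac38\ip\Phi{\Phi^*_{xy}}-\ip{K_2\Phi_y}{\Phi^*}-\ip{K_2\Phi}{\Phi^*_y}\\
&+\ip{(\tfrac\gamma{2\pi}-\tfrac38\sigma-\tfrac14\kappa)\Phi_x}{\Phi^*}+\ip{(\tfrac\gamma{2\pi}+\tfrac58\sigma+\tfrac14\kappa)\Phi}{\Phi^*_x}\\
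&+\ip{(\eta+\tfrac14\mathcal K+\tfrac12\sigma^2+\tfrac1\pi\gamma\sigma-\tfrac18\sigma_x)\phi}{\phi^*}.
\end{align*}
The operator $\mathcal K$ cancels in the last line.

\subsection{Proof of Theorem \ref{T2}}
We have $P=1-h\sigma+\frac12h^2\LL+\frac14h^3\partial_y\LL+O(h^4)$. Modulo $h^5$, the integrands over $\CD$ and $\CR$ in Theorem \ref{T1} are
\begin{align*}
-h\ip\Psi G={}&-h\ip\phi{\phi^*}-h^2\ip\phi{N\phi^*}\\
&+h^3\{\ip{D\phi}{\phi^*}+\ip\phi{\tilde D\phi^*}-\tfrac12\ip\phi{\LL^t\phi^*}\}\\
&+h^4\{\ip{D\phi}{N\phi^*}+\ip\phi{N\tilde D\phi^*}-\tfrac14\ip\phi{(\partial_y\LL)^t\phi^*}\},\\
h\ip{f-\Psi}G={}&h^2\ip{B\phi}{\phi^*}+h^3\ip{B\phi}{\tilde B\phi^*}\\
&+h^4\{\ip{\sigma B\phi}{\tilde B\phi^*}-\ip{BD\phi}{\phi^*}-\ip{B\phi}{\tilde D\phi^*}\\
&\qquad+\tfrac12\ip{B\phi}{\LL^t\phi^*}-\tfrac12\ip{\LL B\phi}{\phi^*}\}.
\end{align*}
Assertion (1) follows.

For Assertion (2), use $D\phi=-\phi_{;mm}+H\phi_{;m}-\phi_{:aa}-E\phi$ and $H_{;m}=L_{ab}L_{ab}-R_{amam}$. Integrate $-\ip{\phi_{:aa}}{\phi^*}-\frac12\ip\phi{\phi^*_{:aa}}$ by parts on $\CD$, whose outward normal is $\partial_x$. This gives the stated integral over $\CD$. The total integrand over $\Sigma$ in $\Gamma(\frac52)\beta_3$ is then
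\begin{multline*}
-\ZZ_1-\ip{\nabla_x\phi}{\phi^*}-\tfrac12\ip\phi{\nabla_x\phi^*}
=\tfrac78\ip\phi{\phi^*}_{;m-1}-\tfrac12\ip\phi{\phi^*}_{;m}\\
+\big\langle\{(\tfrac14-\tfrac1\pi)\kappa+(\tfrac14-\tfrac1{2\pi})L_{uu}-\tfrac18\tilde L_{uu}-(\tfrac12+\tfrac1\pi)S\}\phi,\phi^*\big\rangle .
\end{multline*}
Division by $\Gamma(\frac52)=\frac34\sqrt\pi$ gives the six constants.

For Assertion (3), Green's formula gives
$$\int_M\ip{D^2\phi}{\phi^*}=\int_M\ip{D\phi}{\tilde D\phi^*}+\int_{\partial M}\{\ip{ND\phi}{\phi^*}-\ip{D\phi}{N\phi^*}\}.$$
On $\CR$ we may replace $N$ here by $B$ and $\tilde B$. By Equation \eqref{L},
\begin{align*}
\ip\phi{(\partial_y\LL)^t\phi^*}={}&2L_{ab}\ip{\phi_{:a}}{\phi^*_{:b}}+\ip{\Omega_{ma}\phi}{\phi^*_{:a}}-\ip{\Omega_{ma}\phi_{:a}}{\phi^*}\\
&-\ip{(Q_{;m}+\tfrac12H_{:aa})\phi}{\phi^*}+\big(\ip{\Omega_{ma}\phi}{\phi^*}-2L_{ab}\ip\phi{\phi^*_{:b}}\big)_{:a}.
\end{align*}
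We obtain the stated integrals over $M$, $\CD$, and $\CR$, together with two further integrands over $\Sigma$. The divergence on $\CD$ contributes
$$\tfrac12\kappa\ip\Phi{\Phi^*_x}-\tfrac14\kappa\tilde L_{uu}\ip\phi{\phi^*}+\tfrac12L_{xu}\ip\phi{\phi^*_{:u}}-\tfrac14\ip{\Omega_{mx}\phi}{\phi^*}.$$
The two terms containing $\LL$ on $\CR$ contribute
$$\tfrac12\ip{\Phi_y+\sigma\Phi}{\Phi^*_x}-\tfrac12\ip{\Phi_{xy}+\sigma\Phi_x+\sigma_x\Phi}{\Phi^*}.$$
Adding these to $-\ZZ_2$ and using Equation \eqref{M} proves Assertion (3). \qed

The final expressions for $\beta_3$ and $\beta_4$ are symmetric under $(\phi,D,B)\leftrightarrow(\phi^*,\tilde D,\tilde B)$, as they must be. The recursion does not impose this symmetry, so it provides a check on the computation.

\section{Examples on the half-plane}\label{S4}
Suppose that near a point of $\Sigma$ the manifold is a flat half-plane, $D$ is the scalar Laplacian, and $S$ is constant. Then $\PP=\omega-hS$, and Equation \eqref{N} holds to all orders with
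$$\ell=\tfrac12\log(1+s)+(\log(1-hS/\omega))_+ .$$
Take $\phi=\phi^*=1$. Then $f=(1-hS)^{-1}$ and $G=1$, and Equation \eqref{I} sums the series:
$$\ZZ=\frac1{2\pi(1-hS)}\int_{\mathbb R}\frac{d\xi}{\sqrt{1+\xi^2}\,(\sqrt{1+\xi^2}-hS)}=\frac{\arccos(-hS)}{\pi(1-hS)\sqrt{1-h^2S^2}}.$$

Next take $\phi=\psi(x)$ and $\phi^*=1$. By Lemma \ref{split}, the Taylor coefficients of each $(\omega^{-j})_+$ lie in $\mathbb Q+\mathbb Q/\pi$. Equation \eqref{N} then shows that the part of $\ZZ_{2d-1}$ of highest degree in $1/\pi$ is $S^d\psi^{(d-1)}(0)/(d!\,\pi^d)$. So every power of $1/\pi$ occurs in Theorem \ref{T1}.

We now explain the discrepancy in $c_5$. Take $S=0$, $\phi=1$, and $\phi^*=\psi(x)$, cut off far from the origin. Then $\beta_3=-c_5\psi'(0)$. In Section 4 of \cite{BGKK}, an integral representation of $I_{k+1/2}$ divides the heat kernel into two parts. The second part is found to contribute $1/(2\sqrt\pi)$ to $c_5$, and the first is discarded.

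Summing the Fourier series identifies the first part. It is the Neumann kernel minus twice the reflected Gaussian, where the latter is kept only if the reflected ray from $(x,y)$ to $(x',y')$ meets the boundary at a point $x_0<0$. With $d=x-x'$ we have $x=x_0+yd/(y+y')$. The subtracted term therefore contributes
\begin{multline*}
-\frac1{2\pi t}\int_{-\infty}^0\!dx_0\int_{\mathbb R}\!dd\int_0^\infty\!\!\int_0^\infty e^{-(d^2+(y+y')^2)/4t}\,\psi\Big(x_0+\frac{yd}{y+y'}\Big)dy\,dy'\\
=-\frac{2\sqrt t}{\sqrt\pi}\int_{-\infty}^0\psi-\frac{2t^{3/2}}{3\sqrt\pi}\psi'(0)+O(t^{5/2}).
\end{multline*}
So the first part adds $2/(3\sqrt\pi)$ to $c_5$. The total is $7/(6\sqrt\pi)$, in agreement with Theorem \ref{T2}. The value of $c_3$ then follows from $c_3+c_5=1/\sqrt\pi$.

Electrochemistry provides a further check; edge effects of this kind are studied in \cite{Ol,PJ}. Let $\CD$ be a unit disk in a flat Neumann boundary in $\mathbb R^3$, and let $\phi=\phi^*=1$. Theorem \ref{T2} gives
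$$\beta(0)-\beta(t)=2\sqrt{\pi t}+\pi t+\tfrac13\sqrt\pi\,t^{3/2}-\tfrac1{16}\pi t^2+O(t^{5/2}).$$
The derivatives of the first three terms are those of the short time current at a disk electrode \cite{MO}.

\section{Function spaces and the model problem}\label{S5}
From now on $h$ is a small complex number with $|\arg h|\le\pi/3$, and $\delta\in(0,\frac14)$ is fixed. Let $\mathcal S^k$ be the span of the sections
$$p_+^{-1}s^{-l}r(s)\psi(z),\qquad l\ge1,\quad r\in\RR^k,\quad\psi\in C^\infty(\Sigma;V).$$
Let $\mathcal W$ consist of the finite sums $\hat W=e^{-\omega Y}\sum_kY^kw_k$ with $w_k\in\mathcal S^k$. This space is stable under $X$, $Y$, and differential operators on $\Sigma$. For $\hat W\in\mathcal W$, set
$$W^h(z,x,y)=\frac h{2\pi i}\int_{\operatorname{Re}\zeta=-\delta/|h|}e^{\zeta x}\,\hat W(z,h\zeta,y/h)\,d\zeta .$$
This transformation turns $X,Y,s,\partial_Y$ into $x/h,y/h,h\partial_x,h\partial_y$.

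\begin{lemma}\label{est}
For $\hat W\in\mathcal W$ and integers $i,j\ge0$,
$$\|e^{\delta x/|h|}x^iy^jW^h\|_{H^1(\Sigma\times\mathbb R\times\mathbb R_+)}\le C|h|^{i+j}.$$
\end{lemma}
\begin{proof}
By the stability of $\mathcal W$, we may take $i=j=0$ and ignore derivatives in $z$. On the contour, $s=h\zeta$ stays a fixed distance from $0$ and from the slits. Put $\rho=1+|s|$. The numbers $h^{-1}\pm\zeta$ have real part at least $(4|h|)^{-1}$, and
$$h^{-1}\omega(h\zeta)=(h^{-1}-\zeta)^{1/2}(h^{-1}+\zeta)^{1/2}.$$
This product has positive real part and is asymptotic to $|\zeta|$ as $|s|\to\infty$. By scaling and compactness, its real part is at least $c\rho/|h|$. Elements of $\mathcal S^k$ are $O(\rho^{k-5/4})$ on the contour. Hence, with a smaller $c$,
$$|\hat W|+\rho^{-1}|\partial_Y\hat W|\le C\rho^{-5/4}e^{-c\rho y/|h|}.$$
By Plancherel's theorem, the square of the norm is at most $C\int\rho^{-3/2}|ds|<\infty$.
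\end{proof}

Let $\hat v_j$ and $\hat f_j$ be the coefficients of $h^j$ in Equation \eqref{Z}. Let $f_j(X)$ be the coefficient of $h^j$ in the Taylor series of $f(z,hX)$.

\begin{prop}\label{model}
There is a formal series $\hat W=\sum h^j\hat W_j$, with $\hat W_j\in\mathcal W$, such that:
\begin{enumerate}
\item $(-\partial_Y^2+1+h^2\LL)\hat W=0$.
\item $W_j^h(z,x,0)=f_j(x/h)$ for $x<0$.
\item Each coefficient of $(\partial_Y+h\sigma)\hat W|_{Y=0}$ transforms into a distribution supported in $x\le0$.
\item $\int_0^\infty x^lW_j^h(z,x,0)\,dx=h^{l+1}(-\partial_s)^l(\hat v_j-\hat f_j)|_{s=0}$.
\end{enumerate}
\end{prop}
\begin{proof}
We solve $\partial_Y\hat W=-\bL\hat W$ with $\hat W|_{Y=0}=\hat v$. By Equation \eqref{Z}, $\hat v_j\in\mathcal S^0$. Writing $\hat W_j=e^{-\omega Y}U_j$, we need
$$\partial_YU_j=-\sum_{i=1}^je^{\omega Y}\bL_ie^{-\omega Y}U_{j-i},\qquad U_j|_{Y=0}=\hat v_j .$$
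Since $e^{\omega Y}Xe^{-\omega Y}=X+\omega'Y$, the conjugated operators have order at most $0$. Induction and integration in $Y$ give $U_j\in\sum_kY^k\mathcal S^k$. Assertion (1) follows from the Riccati equation for $\bL$.

The half-plane $\{h\zeta:\operatorname{Re}\zeta\ge-\delta/|h|\}$ misses $(-\infty,-1]$. The opposite closed half-plane misses $[0,\infty)$. By Equation \eqref{WH}, $\hat v_j-\hat f_j$ is holomorphic on the first, and the coefficients of $\PP\hat v$ are holomorphic on the second. All these functions are polynomially bounded there. By the Paley--Wiener theorem, their transforms are supported in $x\ge0$ and $x\le0$, respectively.

The transform of $\hat f_j$ is $1_{x<0}f_j(x/h)$, which gives Assertion (2). The identity $(\partial_Y+h\sigma)\hat W|_{Y=0}=-\PP\hat v$ gives Assertion (3). Finally, $h(\hat v_j-\hat f_j)(h\zeta)$ is the Laplace transform of $1_{x>0}W_j^h(z,x,0)$. Differentiating at $\zeta=0$ gives Assertion (4).
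\end{proof}

\section{Estimate of the remainder}\label{S6}
Put $\mathfrak a_h(u,w)=\int_M\ip uw+h^2\mathfrak a(u,w)$. Choose a smooth real function $\psi$ on $M$ that equals $x$ near $\Sigma$, is positive on $\CR\setminus\Sigma$, and is negative on $\CD\setminus\Sigma$. Let $\rho_h=e^{\delta\psi/|h|}$.

\begin{lemma}\label{coer}
If $\delta$ and $|h|$ are small, then every $u\in H^1_{\mathcal D}$ satisfies
$$\|\rho_hu\|_{H^1}\le C|h|^{-2}\sup\{|\mathfrak a_h(u,\rho_hw)|:w\in H^1_{\mathcal D},\ \|w\|_{H^1}\le1\}.$$
The same holds with $\rho_h$ replaced by $1$.
\end{lemma}
\begin{proof}
Fix a Hermitian metric on $V$. Let $w$ be the section of $V^*$ dual to $U=\rho_hu$, and put $\mathcal Q=|h|^2\|\nabla U\|^2+\|U\|^2$. By the trace inequality,
$$\mathfrak a_h(u,\rho_hw)=h^2\|\nabla U\|^2+\|U\|^2+O(\delta+|h|)\mathcal Q .$$
After multiplication by $|h|/h$, the first two terms have real part $\mathcal Q\cos(\arg h)\ge\frac12\mathcal Q$. The estimate follows. The proof without the weight is identical.
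\end{proof}

This coercivity and the Lax--Milgram lemma give $u=(1+h^2D_\BB)^{-1}\phi$, with $\|u\|_{H^1}\le C|h|^{-2}$ and $\|u\|_{L^2}\le C$. Fix a large integer $n$ and truncate all formal series after $h^n$. We call a quantity \emph{negligible} if it is $O(|h|^{n-c})$, with $c$ independent of $n$. We write $\equiv$ for equality up to negligible terms.

\subsection{Reduction to the boundary}
Let $q$ be a series of smooth sections over $\partial M$. The problem
$$\partial_YU=-(\Lambda(hY)-1)U,\qquad U|_{Y=0}=q,$$
has a formal solution whose coefficients are polynomials in $Y$. Let $\mathcal Eq$ be the truncation of $e^{-Y}U$, evaluated at $Y=y/h$ and cut off to the collar. By Equation \eqref{fac}, $(1+h^2D)\mathcal Eq\equiv0$ uniformly on $M$. On $\partial M$ we have $\mathcal Eq=q$ and $h\partial_y\mathcal Eq\equiv-\Lambda(0)q$. Define $\tilde{\mathcal E}$ in the same way for $\tilde D$, and set
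$$u_{\mathcal R}=\Psi+\mathcal E(f-\Psi),\qquad u^*=\Psi^*-\tilde{\mathcal E}\Psi^* .$$
Then $(1+h^2D)u_{\mathcal R}\equiv\phi$ and $(1+h^2\tilde D)u^*\equiv\phi^*$. On $\partial M$, Equation \eqref{fG} gives
$$u_{\mathcal R}=f,\qquad Bu_{\mathcal R}\equiv0,\qquad u^*=0,\qquad hu^*_{;m}\equiv G .$$
Since $u^*$ vanishes on $\partial M$,
$$\mathfrak a_h(u-\Psi,u^*)=\int_M\ip{\phi-(1+h^2D)\Psi}{u^*}\equiv0 .$$
Integrating the left side by parts onto $u^*$, we find
$$\int_M\ip{u-\Psi}{\phi^*}\equiv h\int_{\partial M}\ip{u-\Psi}G .$$
Let $v\in H^1$ satisfy $v=f$ on $\CD$ and $\mathfrak a_h(v,w)=0$ for all $w\in H^1_{\mathcal D}$. The section $u_{\mathcal R}-u-v$ lies in $H^1_{\mathcal D}$, and it is negligible in $H^1$ by the unweighted form of Lemma \ref{coer}. Therefore
\begin{equation}\label{red}
\int_M\ip u{\phi^*}\equiv\int_M\ip\Psi{\phi^*}-h\int_{\CD}\ip\Psi G+h\int_{\CR}\ip{f-\Psi}G-h\int_{\CR}\ip vG .
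\end{equation}

\subsection{The term near $\Sigma$}
Let $\chi(x,y)$ be a cutoff equal to $1$ near $\Sigma$ and supported where $\psi=x$. In the normal form of Section \ref{S2}, put $v_n=\chi\sum_{j\le n}h^jW_j^h$. We claim that
\begin{equation}\label{res}
|\mathfrak a_h(v_n,\rho_hw)|\le C|h|^{n-c}\|w\|_{H^1}\qquad(w\in H^1_{\mathcal D}).
\end{equation}
By density, we may assume that $w$ is smooth and vanishes near $\CD$. We make three changes to the left side.
\begin{enumerate}
\item Move $\chi$ onto $w$. The errors are supported where $|x|+y$ is bounded below.
\item Replace the coefficients of $\mathfrak a_h$ by their Taylor polynomials of degree $n+2$ in $(x,y)$. The errors are $O((|x|+y)^{n+3})$.
\item Substitute $x=hX$ and $y=hY$, and discard the finitely many terms carrying a power $h^j$ with $j>n$.
\end{enumerate}
By Lemma \ref{est} and the trace theorem, each change costs at most the right side of Equation \eqref{res}. What remains is the weak form, through order $h^n$, of the model equation and its Robin condition, tested against $\chi\rho_hw$. Integrate by parts over $y>\varepsilon$ and let $\varepsilon\downarrow0$. The interior term vanishes by Proposition \ref{model} (1). The boundary term vanishes by Proposition \ref{model} (3), because the trace of $\chi w$ is supported in $x>0$. This proves Equation \eqref{res}.

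We next compare Dirichlet data. By Proposition \ref{model} (2), $f-v_n$ and its first derivatives are $O((|h|+|x|)^n)$ on $\CD$ near $\Sigma$. There $\rho_h=e^{-\delta|x|/|h|}$. On the rest of $\CD$, the weight $\rho_h$ is exponentially small. So $\rho_h(f-v_n)$ is negligible in $C^1(\CD)$. Apply a fixed extension operator $C^1(\CD)\to H^1(M)$ to it, and divide by $\rho_h$. We obtain a section $r$ with $r=f-v_n$ on $\CD$ and with $\rho_hr$ negligible in $H^1$.

Now $v-v_n-r\in H^1_{\mathcal D}$. Lemma \ref{coer} and Equation \eqref{res} show that $\rho_h(v-v_n)$ is negligible in $H^1$. Since $\rho_h\ge1$ on $\CR$, we conclude that $v\equiv v_n$ in $L^2(\CR)$. Expand $\chi G$ in powers of $x$, and bound the Taylor remainder by Lemma \ref{est}. Proposition \ref{model} (4) and Equation \eqref{Z} then give
\begin{equation}\label{fin}
\int_{\CR}\ip vG\equiv h\int_\Sigma\ZZ .
\end{equation}

\subsection{Proof of Theorem \ref{T1} (1)}
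Let $\sum b_jh^j$ be the right side of the identity to be proved. Since $n$ is arbitrary, Equations \eqref{red} and \eqref{fin} show that
$$F(\lambda):=\int_M\ip{(\lambda+D_\BB)^{-1}\phi}{\phi^*}\sim\sum_{j\ge0}b_j\lambda^{-1-j/2}$$
as $\lambda=h^{-2}\to\infty$, uniformly for $|\arg\lambda|\le2\pi/3$. For small $t$ we have
$$\beta(t)=\frac1{2\pi i}\int e^{\lambda t}F(\lambda)\,d\lambda,$$
where the contour is the upward oriented boundary of $\{|\arg\lambda|\le2\pi/3,\ |\lambda|\ge1/t\}$. By Hankel's formula, $\lambda^{-1-j/2}$ contributes $t^{j/2}/\Gamma(1+\frac j2)$. A remainder $O(|\lambda|^{-1-j/2})$ contributes $O(t^{j/2})$. Hence the expansion exists and $\Gamma(1+\frac j2)\beta_j=b_j$ for all $j$. This proves Theorem \ref{T1}, and with it Theorem \ref{T2}. \qed

\end{document}
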